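\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Slow mixing of Swendsen-Wang dynamics and hardness of approximation
for coupled Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for zero-field ferromagnets with $d$ Ising spins per
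vertex and a fixed interaction on the edges. If the model is a product of
independent Ising models, then it is known to be tractable on every graph.
We show that in every other case the partition function is \#BIS-hard to
approximate, and the Swendsen-Wang dynamics has a stretched exponentially
small spectral gap on some graphs.\\
In particular, both conclusions hold for the Ashkin-Teller model with an
arbitrarily weak four-spin coupling, where mean-field theory predicts a
continuous phase transition. They come from a first-order transition that is
induced by fluctuations.
\end{abstract}

\section{Introduction}

The ferromagnetic Ising model can be simulated efficiently on every graph and
at every temperature. Jerrum and Sinclair \cite{JS} gave a fully polynomial
randomized approximation scheme (FPRAS) for its partition function, and Guo
and Jerrum \cite{GuJ} proved rapid mixing of the Swendsen-Wang dynamics (SW).
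The Potts model with three or more states behaves differently. There SW can be
torpid \cite{GoJ,BCT}, and approximating the partition function is as hard as
\#BIS, the problem of counting independent sets in bipartite graphs
\cite{GJ1,GSVY}. These results exploit a first-order transition that is
already visible in mean-field theory.

Much less is known between the Ising and the Potts model. The standard example
is the Ashkin-Teller model, in which two Ising models are coupled through
their energies. Cluster algorithms for it were developed in \cite{WD,SS}. For
weak coupling, mean-field theory predicts a continuous transition \cite{DBGK},
and we know of neither an efficient algorithm nor a hardness result on general
graphs. The classification of spin systems in \cite{GJ3} requires external
fields, and in the hardness result for binary matroids \cite{GJ2} the
many-spin interactions are part of the input. Recently Hangleiter, Ju and
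Vazirani \cite{HJV} extended SW to arbitrary parity checks. They proved rapid
mixing for nearly graphic or cographic systems and torpid mixing for the
three-spin Curie-Weiss model, and they left open a characterization of the two
regimes.

Here we determine both the complexity and the worst-case behavior of SW for
all ferromagnets that arise by placing a fixed set of parity checks on every
edge of a graph.

We begin with the definitions. Let $\Gamma=\{-1,1\}^d$, with coordinatewise
multiplication. A \emph{character} of $\Gamma$ is a product of coordinates.
The characters form a vector space over $\mathbb{F}_2$, and the words span and
independent refer to this space. Fix a set $\cS$ of nontrivial characters and
couplings $J_\chi>0$ for $\chi\in\cS$. For a finite simple graph $G=(V,E)$ put
\[
w(s):=\exp\Bigl(\sum_{\chi\in\cS}J_\chi\,\chi(s)\Bigr),\qquad
Z_w(G):=\sum_{\sigma\in\Gamma^V}\ \prod_{\{u,v\}\in E}w(\sigma_u\sigma_v).
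\]
The Gibbs measure is proportional to the summand. For $d=1$ this is the Ising
model. If all nontrivial characters have the same coupling, it is the Potts
model with $2^d$ states. The \emph{Ashkin-Teller model} is
\[
w(s_1,s_2)=\exp(J_1s_1+J_2s_2+Us_1s_2).
\]

A step of the \emph{Swendsen-Wang dynamics} from $\sigma$ has two parts.
First, every pair $(\{u,v\},\chi)\in E\times\cS$ with
$\chi(\sigma_u\sigma_v)=1$ becomes a \emph{bond}, independently with
probability $1-e^{-2J_\chi}$. Then the new configuration is drawn uniformly
from those $\sigma'$ with $\chi(\sigma'_u\sigma'_v)=1$ for all bonds. This is
the chain of \cite{HJV}, with a separate coupling for each type of check. As
in \cite{ES}, the two parts sample from the two conditional laws of a joint
measure on spins and bonds. So the transition matrix $P_G$ is reversible and
positive semidefinite. Its spectral gap is denoted by $\lambda(P_G)$.

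For computational statements we assume that the numbers $e^{J_\chi}$ are
rational. Hardness refers to approximation-preserving reductions \cite{DGGJ}.
No FPRAS for \#BIS is known, and the algorithm of \cite{LY} takes time
$\exp(\widetilde O(\abs{V}^{1/3}))$. Our first result is the following.

\begin{theorem}\label{th:count}
If $\cS$ is independent, then $Z_w$ has an FPRAS. Otherwise, approximating
$Z_w$ is \#BIS-hard.
\end{theorem}

The same condition governs the dynamics, and here no assumption from
complexity theory is involved.

\begin{theorem}\label{th:SW}
If $\cS$ is independent, then $\lambda(P_G)^{-1}$ is bounded by a polynomial
in $\abs{V}$. Otherwise, there are $c>0$ and arbitrarily large graphs with
\[
\lambda(P_G)\le\exp(-\abs{V}^c).
\]
\end{theorem}

An independent set $\cS$ describes a product of Ising models, so the first
halves of both theorems are the results of \cite{JS,GuJ}. The second halves
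are our contribution. For $d=2$ we obtain

\begin{corollary}
For the Ashkin-Teller model with any fixed $J_1,J_2,U>0$, approximating the
partition function is \#BIS-hard and the Swendsen-Wang dynamics is torpid on
some graphs.
\end{corollary}

The main step is to find a first-order transition. In the Ising model, a
positive linear combination of spins has a Laplace transform below that of the
Gaussian with the same variance \cite{N}. If some finite system violates this
bound, then a Curie-Weiss coupling of many copies of it has coexisting phases.
We suppose that no system violates it. Then Curie-Weiss limits, as in
\cite{SG,EN}, show that the attainable fourth cumulants are invariant under
the one-loop renormalization group flow \cite{BLZ}. An extremal argument turns
this into a contradiction.

That this flow can force a first-order transition is a well-known prediction
in physics, see \cite{CW,R,ASYZ}. Our treatment of unequal couplings is
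modelled on a related effect in compressible magnets \cite{LP}. The use of
coexisting phases to imitate a hyperedge is due to Goldberg and Jerrum
\cite{GJ1}.

Section~\ref{sec:corr} collects correlation inequalities, and
Section~\ref{sec:gadget} introduces the systems from which our graphs are
built. The first-order transition is constructed in
Section~\ref{sec:transition}. In Section~\ref{sec:proof} we deduce
Theorems~\ref{th:count} and~\ref{th:SW}.

\section{Correlation inequalities}\label{sec:corr}

A \emph{ferromagnet} on a finite power of $\{-1,1\}$ is a probability measure
proportional to $W=\exp(\sum_{\psi\in\cT}J_\psi\psi)$, where $\cT$ is a set of
nontrivial characters and all $J_\psi>0$. We call the elements of $\cT$ its
\emph{terms} and write $\av{\cdot}$ for expectation. The following
inequalities are due to Griffiths and to Kelly and Sherman \cite{KS}. We
recall Ginibre's proof \cite{Gi}, because we need conditions for strictness.

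\begin{lemma}\label{lemma:GKS}
Let $\chi,\chi'$ be characters. In a ferromagnet the following hold.
\begin{enumerate}
\item[(i)] $\av{\chi}\ge0$, with strict inequality exactly if $\chi$ is in the
span of $\cT$.
\item[(ii)] $\Cov(\chi,\chi')\ge0$, with strict inequality if the span of some
$B\subset\cT$ contains $\chi\chi'$ but not $\chi$.
\item[(iii)] If $\chi\ne1$ and $\av{\chi}>0$, then $\Cov(\chi,\psi)>0$ for
some $\psi\in\cT$.
\item[(iv)] If $\cT$ is connected as a binary matroid, then
$\Cov(\chi,\chi')>0$ for all nontrivial $\chi,\chi'$ in its span.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the exponential gives (i). Writing two independent samples as $s$
and $st$, we see that $\Cov(\chi,\chi')$ is a positive multiple of
\[
\sum_t\bigl(1-\chi'(t)\bigr)\sum_s\chi\chi'(s)
\exp\Bigl(\sum_{\psi\in\cT}J_\psi\bigl(1+\psi(t)\bigr)\psi(s)\Bigr).
\]
Every inner sum is nonnegative by (i). Given $B$, there is a $t$ with
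$\chi'(t)=-1$ and $\psi(t)=1$ for all $\psi\in B$. Its contribution is
positive, which proves (ii).

For (iii), take a minimal subset of $\cT$ with product $\chi$, remove one
element $\psi$, and use the rest as $B$. For (iv), add $\chi$ and $\chi'$ to
the matroid as two new elements. The matroid remains connected, so it has a
circuit $B\cup\{\chi,\chi'\}$, see \cite[Chapter~4]{O}. Now (ii) applies.
\end{proof}

Split $\cS$ into its matroid components $\cS_i$. Their spans form a direct
sum. We change the basis and discard coordinates on which $w$ does not depend.
Then
\begin{equation}\label{eq:product}
\Gamma=\prod_i\Gamma_i,\qquad w=\prod_i w_i,\qquad Z_w=\prod_i Z_{w_i},
\end{equation}
where $\cS_i$ spans the characters of $\Gamma_i$. Moreover, $P_G$ is the
tensor product of the dynamics of the factors, so its gap is the smallest of
their gaps. If $\cS$ is independent, then every $w_i$ is an Ising interaction,
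and \cite{JS,GuJ} give the first halves of Theorems~\ref{th:count}
and~\ref{th:SW}. We call $w$ \emph{irreducible} if there is only one factor.

We also need interactions with hidden spins. A \emph{weight} on $\Gamma$ is a
function $g(s)=\sum_{t\in\Gamma'}W(s,t)$, where $W$ defines a ferromagnet on
$\Gamma\times\Gamma'$. Give each edge of a graph its own hidden variable $t$.
Then the Gibbs measure with weight $g$ is a marginal of a ferromagnet, so
Lemma~\ref{lemma:GKS} applies to it. We put
\[
\hat g(\chi):=\frac{\sum_s g(s)\chi(s)}{\sum_s g(s)},
\]
which lies in $[0,1)$ for $\chi\ne1$.

\section{Soft edges and gadgets}\label{sec:gadget}

Fix a weight $g$ with $\hat g(\chi)>0$ for some $\chi\ne1$. In computational
statements $g$ has rational values. From now on, all constants may depend on
$g$ and on objects that have been fixed in terms of $g$.

Let $F$ be a graph with two distinct terminals $u,v$, and put
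$r_F(\chi):=\av{\chi(\sigma_u\sigma_v)}$. Summing over all other spins leaves
a multiple of $\sum_\chi r_F(\chi)\chi(\sigma_u\sigma_v)$. Joining two such
graphs in series multiplies their functions $r_F$. Let $\cX(F)$ be the set of
nontrivial characters that maximize $r_F$, defined whenever this maximum is
positive. Among those sets $\cX(F)$ that are contained in the set belonging to
a single edge, choose an inclusion-minimal one,
\[
\cX=\cX(F)=\{\chi_1,\dots,\chi_n\},\qquad
x(s):=(\chi_1(s),\dots,\chi_n(s))\in\R^n.
\]

A \emph{soft edge} of strength $t\ge0$ between $u$ and $v$ is the factor
$\exp(t\,x(\sigma_u)\cdot x(\sigma_v))$. A \emph{network} is a graph with
weight $g$ on its edges, together with any number of soft edges. Soft edges
can be removed by stretching and thickening, as in \cite{JVW}.

\begin{lemma}\label{lemma:soft}
\begin{enumerate}
\item[(i)] Up to a computable constant and a factor $e^{\pm\eps}$, a soft edge
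of strength $t$ is realized by a graph with nonadjacent terminals. This graph
can be constructed in time polynomial in $t$ and $1/\eps$.
\item[(ii)] In every network, $\av{\chi_a(\sigma_u\sigma_v)}$ does not depend
on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta<1$ be the value of $r_F$ on $\cX$. Let $\theta_1<\theta$ be the
maximum of $\theta^2$ and the values of $r_F$ at all other nontrivial
characters. For large $k$, a chain of $k$ copies of $F$ gives a multiple of
\[
\exp\bigl(\theta^k\,x(\sigma_u)\cdot x(\sigma_v)+O(\theta_1^k)\bigr).
\]
Take $\lfloor t\theta^{-k}\rfloor$ such chains in parallel. The error in the
exponent is $O(\theta^k+t(\theta_1/\theta)^k)$, so
$k=O(\log((t+2)/\eps))$ suffices for (i).

Suppose that $r_{F'}$ is not constant on $\cX$ for some graph $F'$. Join $F'$
in series with $k$ copies of $F$. For large $k$, the maximizers of
$r_F^k\,r_{F'}$ form a proper subset of $\cX$, contrary to minimality. This
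proves (ii) for graphs, and by (i) it extends to networks.
\end{proof}

A \emph{gadget} is a network with coefficients $c_v\ge0$, not all zero. Its
\emph{magnetization} and log-Laplace transform are
\[
X:=\sum_v c_v\,x(\sigma_v),\qquad \Lambda(h):=\log\av{e^{h\cdot X}}.
\]
Sums of independent magnetizations are again magnetizations. So is $X$ after
tilting the measure by $\exp(t\norm{X}^2)$ with $t\ge0$, because this factor
is a constant times a product of soft edges.

For a random vector $Y$, let $-24\,Q_Y(h)$ be the fourth cumulant of
$h\cdot Y$. Thus $-Q_X$ is the quartic Taylor term of $\Lambda$. We write
$\one=(1,\dots,1)$.

\begin{lemma}\label{lemma:gadget}
Every gadget has the following properties.
\begin{enumerate}
\item[(i)] $\av{\prod_aX_a^{k_a}}$ is positive if $\prod_a\chi_a^{k_a}=1$ and
zero otherwise. The covariance matrix of $X$ is $\nu I$ for some $\nu>0$. The
function $\Lambda$ is invariant under coordinatewise multiplication by $x(s)$.
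\item[(ii)] $\partial_a\partial_b\Lambda\ge0$ on $[0,\infty)^n$, and
$\nabla\Lambda(z\one)$ is a multiple of $\one$ for $z\ge0$.
\item[(iii)] The form $Q=Q_X$ can be written as
\[
Q(h)=\sum_aA_ah_a^4-\sum_{a\ne b}B_{ab}h_a^2h_b^2-R(h),
\]
where $B_{ab}=B_{ba}=\frac18\Cov(X_a^2,X_b^2)\ge0$ and $R$ is multilinear with
nonnegative coefficients. Put $B_a:=\sum_{b\ne a}B_{ab}$ and
$m(Q):=Q(\one)/n$. Then there is a number $\alpha$ such that, for all $a$,
\begin{equation}\label{eq:iso}
12A_a-4B_a=\alpha,\qquad m(Q)=A_a-B_a-\tfrac14\partial_aR(\one).
\end{equation}
In particular, $\Delta Q=\alpha\norm{h}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure is invariant under multiplying all spins by the same $s$. This
gives the invariance of $\Lambda$ and the vanishing of the moments. The
remaining moments are sums of nonnegative terms by Lemma~\ref{lemma:GKS}, and
a term with all factors at one vertex is positive. The variances agree by
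Lemma~\ref{lemma:soft}(ii).

The first part of (ii) is Lemma~\ref{lemma:GKS}(ii). For the second part, join
every $v$ to a new vertex $o$ by a soft edge of strength $zc_v$. In this
network $\partial_a\Lambda(z\one)=\sum_vc_v\av{\chi_a(\sigma_v\sigma_o)}$, so
Lemma~\ref{lemma:soft}(ii) applies.

The shape of $Q$ follows from (i) and Lemma~\ref{lemma:GKS}, since the
$\chi_a$ are distinct. Tilting by $\exp(t\norm{X}^2)$ keeps the variances
equal. Differentiating at $t=0$, we find that
\[
\Cov(X_a^2,\norm{X}^2)=2\nu^2-24A_a+8B_a
\]
does not depend on $a$. Finally, the coefficient of $z^3$ in (ii) shows that
$\partial_aQ(\one)$ does not depend on $a$. By Euler's identity it equals
$4m(Q)$.
\end{proof}

The simplest gadget is a single edge $\{u,v\}$ with $c_u=c_v=1$. For it,
$X_a^2=2+2\chi_a(\sigma_u\sigma_v)$, and hence
\begin{equation}\label{eq:edge}
B_{ab}=\tfrac12\bigl(\hat g(\chi_a\chi_b)-\hat g(\chi_a)\hat g(\chi_b)\bigr).
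\end{equation}
We call $g$ \emph{interacting} if $n\ge2$ and the pairs $\{a,b\}$ for which
\eqref{eq:edge} is positive form a connected graph on $\{1,\dots,n\}$.

Our basic construction is the \emph{Curie-Weiss coupling}. Take $N$ independent
copies of a gadget, let $S$ be the sum of their magnetizations, and tilt by
$\exp(\beta\norm{S}^2/2N)$. With an independent standard Gaussian vector
$\xi$, put
\begin{equation}\label{eq:HS}
h:=\frac{\beta}{N}S+\sqrt{\frac\beta N}\,\xi,\qquad
\Phi_\beta(h):=\Lambda(h)-\frac{\norm{h}^2}{2\beta}.
\end{equation}
Completing the square shows that $h$ has density proportional to
$e^{N\Phi_\beta}$. Given $h$, the copies are independent and each is tilted by
$e^{h\cdot X}$.

\section{A first-order transition}\label{sec:transition}

The next theorem says that, for a suitable gadget, a disordered phase at $h=0$
coexists with ordered phases. Each ordered phase singles out one value of
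$x(s)$.

\begin{theorem}\label{th:coex}
Let $g$ be interacting. Then there are a gadget with rational strengths and
coefficients, and constants $\beta_c,\rho,c>0$, with the following properties.
Let
\[
D:=\bigcup_{s\in\Gamma}\{h\in\R^n:\ \chi_a(s)h_a>\rho\text{ for all }a\}.
\]
\begin{enumerate}
\item[(i)] $\Phi_{\beta_c}\le0$ everywhere, and $\Phi_{\beta_c}$ has a zero in
$D$.
\item[(ii)] $\Phi_{\beta_c}(h)\le-c\norm{h}^2$ for $h\notin D$.
\item[(iii)] One component of the network is a single edge whose endpoints
have equal positive coefficients.
\end{enumerate}
\end{theorem}

\subsection{Technical lemmas}

Call a gadget \emph{sub-Gaussian} if $\Lambda(h)\le\nu\norm{h}^2/2$ for all
$h$. For a quartic form $Q\ge0$, let $Y[Q]$ be a random vector with density
proportional to $\exp(-\norm{y}^2/2-Q(y))$. The first lemma is a version of
the limit theorems of \cite{SG,EN}.

\begin{lemma}\label{lemma:limit}
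If a gadget is sub-Gaussian, then $Q_X\ge0$. Moreover, for every $\tau>0$ the
form $Q_{Y[\tau Q_X]}$ is a limit of forms $Q_{X'}$ of gadgets.
\end{lemma}

\begin{proof}
After rescaling $X$ and $\tau$ we may assume $\nu=1$. The cubic term of
$\Lambda$ is odd, so the bound forces it to vanish. It then forces $Q_X\ge0$.

Use the Curie-Weiss coupling with $\beta^{-1}=1+(\tau N)^{-1/2}$, and put
$y=(N/\tau)^{1/4}h$. The density of $y$ is proportional to the exponential of
\[
N\Bigl(\Lambda(h)-\frac{\norm{h}^2}{2}\Bigr)-\frac{\norm{y}^2}{2}.
\]
This is at most $-\norm{y}^2/2$, and it converges pointwise to
$-\tau Q_X(y)-\norm{y}^2/2$. By dominated convergence, all moments of $y$
converge to those of $Y[\tau Q_X]$. By \eqref{eq:HS}, $y$ is a magnetization
plus an independent Gaussian vector, and the latter does not affect fourth
cumulants.
\end{proof}

The second lemma is the one-loop computation.

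\begin{lemma}\label{lemma:loop}
Let $Q\ge0$ be a quartic form with $\Delta Q=\alpha\norm{h}^2$, and put
$P:=\sum_{a,b}(\partial_a\partial_bQ)^2$. As $\tau\downarrow0$,
\[
Q_{Y[\tau Q]}=\tau(1-4\alpha\tau)\,Q-\frac{\tau^2}{4}\,P+O(\tau^3).
\]
\end{lemma}

\begin{proof}
Up to a constant, the log-Laplace transform of $Y[\tau Q]$ is
\[
\frac{\norm{h}^2}{2}+\log\E\, e^{-\tau Q(h+\xi)}.
\]
Since $Q\ge0$, this is smooth in $(\tau,h)\in[0,\infty)\times\R^n$. The terms
of order $\tau$ and $\tau^2$ are $-\tau\bar Q(h)$ and
$\frac{\tau^2}{2}\Var Q(h+\xi)$, where
\[
\bar Q(h):=\E\, Q(h+\xi)=Q(h)+\frac\alpha2\norm{h}^2+\text{const}.
\]
The expansion in Hermite polynomials gives
\[
\Var Q(h+\xi)=\sum_{k=1}^4\frac1{k!}\sum_{a_1,\dots,a_k}
\bigl(\partial_{a_1}\cdots\partial_{a_k}\bar Q(h)\bigr)^2.
\]
The part of degree four in $h$ is $2\alpha\,h\cdot\nabla Q=8\alpha Q$ for
$k=1$, and it is $P/2$ for $k=2$. The terms with $k\ge3$ have degree at most
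two.
\end{proof}

Together they yield the central step.

\begin{lemma}\label{lemma:violate}
If $g$ is interacting, then some gadget is not sub-Gaussian.
\end{lemma}

\begin{proof}
Suppose that all gadgets are sub-Gaussian. Then all forms $Q_X$ are
nonnegative, and \eqref{eq:iso} gives, for every $a$,
\begin{equation}\label{eq:bounds}
0\le m(Q_X)\le A_a-B_a,\qquad 8A_a\le\alpha\le12A_a.
\end{equation}
Let $e_1$ be the first unit vector, so that $A_1=Q_X(e_1)$. Let $\cQ$ be the
closure of the set of all $Q_X/A_1$ with $A_1>0$. By \eqref{eq:iso} and
\eqref{eq:bounds} the coefficients of these forms are bounded, so $\cQ$ is
compact. Its elements are nonnegative, have the shape described in
Lemma~\ref{lemma:gadget}(iii), and satisfy \eqref{eq:iso} and
\eqref{eq:bounds}.

The single edge has $B_1>0$ by \eqref{eq:edge}. Hence it gives an element of
$\cQ$ with $m<1$. Choose $Q\in\cQ$ that minimizes $m$, and write
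$m=m(Q)\in[0,1)$.

Put $Q_\tau:=Q_{Y[\tau Q]}$. The moments of $Y[\tau Q]$ depend continuously on
$Q$, so Lemma~\ref{lemma:limit} shows that $Q_\tau$ is a limit of forms of
gadgets. For small $\tau>0$ we have $Q_\tau(e_1)>0$ by Lemma~\ref{lemma:loop},
and therefore $Q_\tau/Q_\tau(e_1)\in\cQ$. The same lemma gives
\begin{equation}\label{eq:flow}
m\Bigl(\frac{Q_\tau}{Q_\tau(e_1)}\Bigr)
=m-\frac\tau4\Bigl(\frac{P(\one)}{n}-m\,P(e_1)\Bigr)+O(\tau^2).
\end{equation}

At $e_1$ the Hessian of $Q$ is diagonal, with entries $12$ and $-4B_{1b}$ for
$b\ne1$. At $\one$ all its diagonal entries equal $\alpha=12-4B_1$. Thus
\[
P(e_1)\le144+16B_1^2,\qquad P(\one)\ge n\,(12-4B_1)^2.
\]
Since $B_1\le1-m$, we obtain
\[
\frac{P(\one)}{n}-m\,P(e_1)\ \ge\ (144+16B_1^2)(1-m)-96B_1\ \ge\ 48(1-m)\ >\ 0.
\]
For small $\tau$, \eqref{eq:flow} now contradicts the minimality of $m$.
\end{proof}

\subsection{Proof}

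Take a gadget that is not sub-Gaussian. This property is preserved under small
changes of the parameters. So we may add an independent single edge with small
equal positive coefficients, and we may make all parameters rational. This
gives (iii). Cumulants add, so the pairs with $B_{ab}>0$ now form a connected
graph.

The ratio $2\Lambda(h)/\norm{h}^2$ tends to $\nu$ at the origin and to $0$ at
infinity, and somewhere it exceeds $\nu$. Call its maximum $1/\beta_c$. The
maximum is attained on a nonempty compact set $\cZ$ that does not contain $0$.
We claim that the coordinates of every $h\in\cZ$ are nonzero, and that their
signs are given by some $x(s)$. Then $\cZ\subset D$ for small $\rho$, and (i)
and (ii) follow by compactness.

Let first $h\in\cZ$ be nonnegative. We write $h\wedge t$ for the vector with
coordinates $\min(h_a,t)$. By Lemma~\ref{lemma:gadget}(ii),
\begin{align*}
\Lambda(h)&=\sum_a\int_0^{h_a}\partial_a\Lambda(h\wedge t)\,dt
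\ \le\ \sum_a\int_0^{h_a}\partial_a\Lambda(t\one)\,dt\\
&=\frac1n\sum_a\Lambda(h_a\one)\ \le\ \frac{\norm{h}^2}{2\beta_c}.
\end{align*}
Since $h\in\cZ$, equality holds throughout. Suppose that $I=\{a:h_a>0\}$ is a
proper subset of $\{1,\dots,n\}$, and let $\one_I$ be its indicator vector.
Choose $a\in I$ and $b\notin I$ with $B_{ab}>0$. For small $t$ we have
$h\wedge t=t\one_I$, so equality requires
$\partial_a\Lambda(t\one)=\partial_a\Lambda(t\one_I)$. But the coefficient of
$t^3$ in the difference is
\[
\partial_aQ_X(\one_I)-\partial_aQ_X(\one)\ \ge\ 4B_{ab}\ >\ 0.
\]
Hence all coordinates of $h$ are positive.

Now let $h\in\cZ$ be arbitrary, and let $h'$ have coordinates $\abs{h_a}$. All
moments of $X$ are nonnegative, so $\Lambda(h)\le\Lambda(h')$. Therefore
$h'\in\cZ$, no coordinate of $h$ vanishes, and $\Lambda(h)=\Lambda(h')$.
Suppose that the sign vector of $h$ is not in the group $x(\Gamma)$. Then
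there is a set $I$ with $\prod_{a\in I}\chi_a=1$ and $\prod_{a\in I}h_a<0$.
The moment $\av{\prod_{a\in I}X_a}$ is positive, so $\Lambda(h)<\Lambda(h')$.
This contradiction proves the claim and Theorem~\ref{th:coex}.\qed

\section{Proof of Theorems \ref{th:count} and \ref{th:SW}}\label{sec:proof}

Throughout this section $\cS$ is dependent. We first pass from an irreducible
$w$ to an interacting weight. Then we use Theorem~\ref{th:coex} to count
independent sets and to produce a bottleneck.

\subsection{Doubling}\label{subsec:double}

Let $w$ be irreducible, and form the set $\cX$ for the weight $w$. If $n\ge2$,
then $w$ is interacting by Lemma~\ref{lemma:GKS}(iv), and we put $g:=w$.

Suppose that $n=1$. The kernel $H$ of $\chi_1$ is nontrivial, because a
dependent set $\cS$ has rank at least two. We define a weight on $H\times H$
by
\[
g(s,s'):=\sum_{\substack{t,t'\in\Gamma\\ \chi_1(t)=\chi_1(t')}}
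w(t)\,w(ts)\,w(t')\,w(t's').
\]
It describes two copies of a path of length two whose midpoints share the
value of $\chi_1$.

\begin{lemma}\label{lemma:double}
The weight $g$ is interacting.
\end{lemma}

\begin{proof}
Consider the probability measure on $\Gamma$ proportional to $w$. Let
$\pi_\pm$ be the probability that $\chi_1=\pm1$. Extend a character $\phi$ of
$H$ to $\Gamma$, and let $\mu_\pm(\phi)$ be its conditional mean given
$\chi_1=\pm1$. The square of this number does not depend on the extension.
Substituting $ts$ and $t's'$ for $s$ and $s'$ gives
\[
\hat g(\phi,\phi')=\E\bigl[\mu_\omega(\phi)^2\mu_\omega(\phi')^2\bigr],
\]
where $\omega$ is a random sign with probabilities proportional to
$\pi_\pm^4$.

Let $\phi$ be nontrivial on $H$. By Lemma~\ref{lemma:GKS}(iv), both $\phi$ and
$\phi\chi_1$ are strictly positively correlated with $\chi_1$. This means
$\mu_+(\phi)>\mu_-(\phi)$ and $\mu_+(\phi)>-\mu_-(\phi)$. Hence
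$\mu_-(\phi)^2<\mu_+(\phi)^2<1$. For nontrivial $\phi,\phi'$ it follows that
\[
\hat g(\phi,1)\,\hat g(1,\phi')\ <\ \hat g(\phi,\phi')\ <\ \hat g(\phi,1).
\]
By the second inequality, the set $\cX$ belonging to $g$ contains only
characters of the forms $(\phi,1)$ and $(1,\phi)$. This set is invariant under
exchanging the two factors, because $g$ is. By the first inequality,
\eqref{eq:edge} is positive for every pair with one character of each form.
These pairs form a connected graph.
\end{proof}

The model with weight $g$ on a graph $G=(V,E)$ is simulated by a $w$-network
as follows. Subdivide every edge of $G$ once, and take two copies of the
result. Join corresponding midpoints by soft edges of strength $t$. Add
further soft edges of strength $t$ along a path through the original vertices
of both copies.

Except with probability at most $C^{\abs{V}+\abs{E}}e^{-2t}$, the endpoints of
every soft edge have the same value of $\chi_1$. On this event we can multiply
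all spins by a common element so that the original vertices have spins in $H$.
What remains is exactly the model with weight $g$ on $G$, including its hidden
variables. So a polynomially large $t$ makes the error exponentially small,
and Lemma~\ref{lemma:soft}(i) then turns the network into a graph. We record
two consequences, which are trivial when $g=w$.
\begin{enumerate}
\item[(a)] Approximating $Z_g$ reduces to approximating $Z_w$.
\item[(b)] Every term of the ferromagnet on a $g$-edge is represented by
$\chi(\sigma_u\sigma_v)$, for some $\chi\in\cS$ and some $w$-edge $\{u,v\}$
that belongs to this $g$-edge only.
\end{enumerate}

\subsection{Counting independent sets}

Let $g$ be interacting, and fix the gadget from Theorem~\ref{th:coex}. Let
$u_1,\dots,u_k$ with $k\ge2$ be further vertices, and put
$y:=\sum_ix(\sigma_{u_i})$. We say that these vertices \emph{agree} if all
$x(\sigma_{u_i})$ are equal. Attach $N$ copies of the gadget to them by the
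factor $\exp(\beta\norm{S+Ly}^2/2N)$, which is a constant times a product of
soft edges. Averaging over the independent copies gives, as in \eqref{eq:HS},
\begin{equation}\label{eq:f}
f(y):=\E\exp\Bigl(\frac{\beta\norm{S+Ly}^2}{2N}\Bigr)
=\Bigl(\frac{N}{2\pi\beta}\Bigr)^{n/2}\int_{\R^n}e^{N\Phi_\beta(h)+Lh\cdot y}\,dh.
\end{equation}

\begin{lemma}\label{lemma:hyper}
For small $\eta>0$ one can compute $L,N,\beta,K$, in time polynomial in $k$
and $1/\eta$, such that $f(y)=2K(1+O(\eta))$ if the vertices agree and
$f(y)=K(1+O(\eta))$ otherwise. The numbers $L$ and $N$ are polynomially
bounded, and the implied constants do not depend on $k$.
\end{lemma}

\begin{proof}
Choose an integer $L=O(\log(1/\eta))$ with $e^{-2\rho L}\le\eta$, and put
$N=\lceil(kL/\eta)^2\rceil$. Fix rational numbers $\beta_-<\beta_c<\beta_+$
such that $\Phi_\beta(h)\le-c\norm{h}^2/2$ for $h\notin D$ and
$\beta\in[\beta_-,\beta_+]$. For such $\beta$ let
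\[
I_0:=\int_{\R^n\setminus D}e^{N\Phi_\beta(h)}\,dh,\qquad
I_1:=\int_{(\rho,\infty)^n}e^{N\Phi_\beta(h)+kL\,h\cdot\one}\,dh,\qquad
\gamma:=\frac{I_1}{I_0}.
\]
Since $\Lambda\ge0$, the integral $I_0$ is of order $N^{-n/2}$. We have
$L\norm{y}=O(\eta\sqrt N)$. So the Gaussian bound outside $D$ shows that this
region contributes $I_0(1+O(\eta))$ to the integral in \eqref{eq:f}.

The set $D$ consists of one piece for each value of $x(s)$. If
$x(\sigma_{u_i})=x(s)$ for all $i$, this piece contributes exactly $I_1$.
Otherwise $\chi_a(s)y_a\le k-2$ for some $a$, and it contributes at most
$\eta I_1$. Therefore, with a factor $K_0$ that does not depend on $y$,
\begin{equation}\label{eq:two}
\frac{f(y)}{K_0}=O\bigl(\eta(1+\gamma)\bigr)+
\begin{cases}1+\gamma&\text{if the vertices agree},\\
1&\text{otherwise}.\end{cases}
\end{equation}

Fix one agreeing and one disagreeing configuration, and let $\Psi(\beta)$ be
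the ratio of their values of $f$. The function $\Phi_{\beta_-}$ is bounded
above by a negative multiple of $\norm{h}^2$, so $\gamma$ is exponentially
small in $N$ at $\beta_-$. The function $\Phi_{\beta_+}$ is positive somewhere
in $(\rho,\infty)^n$, so $\gamma$ is exponentially large at $\beta_+$. By
\eqref{eq:two} we get $\Psi(\beta_-)<2<\Psi(\beta_+)$ for small $\eta$.

The magnetization of the fixed gadget takes a bounded number of values. Hence
$f$ is a multinomial sum with polynomially many terms and can be evaluated
efficiently. Also, $\norm{S+Ly}=O(N)$ implies that $\log\Psi$ is
$O(N)$-Lipschitz. Bisection therefore finds a $\beta$ with
$\abs{\Psi(\beta)-2}\le\eta$. Then \eqref{eq:two} forces $\gamma=1+O(\eta)$,
and we let $K$ be the computed value of $f$ at the disagreeing configuration.
\end{proof}

Consider a bipartite graph with parts $V_1,V_2$, where we may assume that no
vertex is isolated. We build a network on $V_1$ and one more vertex $o$. Join
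each $u\in V_1$ to $o$ by a soft edge of strength $t_0\ge0$, determined by
\[
\sum_{z\in x(\Gamma)\setminus\{\one\}}e^{t_0(z\cdot\one-n)}=1.
\]
Such a $t_0$ exists, because the left side decreases from
$\abs{x(\Gamma)}-1\ge1$ to $0$. For every $v\in V_2$, attach the system of
Lemma~\ref{lemma:hyper} to $o$ and the neighbors of $v$.

Call $u\in V_1$ occupied if $x(\sigma_u)\ne x(\sigma_o)$. By the choice of
$t_0$, the occupied and the unoccupied states of $u$ have the same total
weight. Up to its constant $K$ and a factor $1+O(\eta)$, a vertex $v\in V_2$
contributes $2$ if none of its neighbors is occupied, and $1$ otherwise. So
the partition function of the network is the number of independent sets, up to
a computable factor and a factor $e^{O(\eta\abs{V_2})}$. Take $\eta$ to be a
small multiple of $\eps/\abs{V_2}$ and remove the soft edges by
Lemma~\ref{lemma:soft}(i). This shows that $Z_g$ is \#BIS-hard to approximate.
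By (a), Theorem~\ref{th:count} holds for irreducible $w$.

For general $w$ we use induction on $d$. Form the set $\cX$ for $w$, and let
$H$ be the kernel of $x$. In the decomposition \eqref{eq:product}, the
function $\hat w$ is multiplicative and lies in $(0,1)$ on nontrivial
characters. So every element of $\cX$ is a character of a single $\Gamma_i$.
Let $n_i$ of them belong to $\Gamma_i$, and write $H=\prod_iH_i$.

Given $G$, add soft edges of strength $t$ along a path through all its
vertices. For polynomially large $t$, the resulting partition function
approximates $e^{nt(\abs{V}-1)}[\Gamma:H]\,Z_{w|_H}(G)$. Up to a constant, the
restriction $w|_H$ is an interaction of the same type on a smaller group. If
its terms are dependent, we are done by induction.

Otherwise $Z_{w|_H}$ and all $Z_{w_i|_{H_i}}$ have an FPRAS by \cite{JS}.
Differentiate the logarithm of the partition function of the $i$-th factor
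with respect to $t$, and integrate from $0$ to $\infty$. By
Lemma~\ref{lemma:soft}(ii),
\[
\log Z_{w_i}(G)=\log\bigl([\Gamma_i:H_i]\,Z_{w_i|_{H_i}}(G)\bigr)+n_i\,\Xi(G),
\]
where
\[
\Xi(G):=\int_0^\infty\sum_{\{u,v\}}\bigl(1-\av{\chi_1(\sigma_u\sigma_v)}_t\bigr)\,dt
\]
and the sum runs over the path. The number $\Xi(G)$ does not depend on $i$.
Summing over $i$, we see that an approximation of $Z_w(G)$ determines $\Xi(G)$
up to a small additive error. It therefore yields an approximation of every
$Z_{w_i}(G)$. One of the irreducible factors $w_i$ has dependent terms, and
Theorem~\ref{th:count} follows.\qed

\subsection{A bottleneck}

By the remark after \eqref{eq:product}, we may assume that $w$ is irreducible.
Let $g$ be the interacting weight of Section~\ref{subsec:double}. Take the
gadget from Theorem~\ref{th:coex}, and let $\{u,v\}$ be the edge in part (iii)
of that theorem. By Lemma~\ref{lemma:GKS}(iii), the ferromagnet on this edge
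has a term $\psi$ with $\Cov(\psi,\chi_1(\sigma_u\sigma_v))>0$.

Let $p(h)$ be the mean of $\psi$ when the gadget is tilted by $e^{h\cdot X}$.
If all coordinates of $h$ are positive, then $t\mapsto p(th)$ is analytic, and
it is nondecreasing for $t\ge0$. Its second derivative at $0$ is
\[
\Cov\bigl(\psi,(h\cdot X)^2\bigr)\ \ge\ h_1^2\Cov(\psi,X_1^2)\ >\ 0.
\]
Thus $p(h)>p(0)$, and by symmetry this holds on all of $D$. The nonzero zeros
of $\Phi_{\beta_c}$ form a compact subset of $D$. So $p\ge p(0)+4\delta$ on
this set, for some $\delta>0$.

Consider the Curie-Weiss coupling of $N$ copies at $\beta_c$, and let $M$ be
the average of $\psi$ over the copies. The vector $h$ in \eqref{eq:HS} has
density proportional to $e^{N\Phi_{\beta_c}}$. Every neighborhood of a zero of
$\Phi_{\beta_c}$ therefore has probability $e^{-o(N)}$. The complement of a
neighborhood of all zeros has probability $e^{-\Omega(N)}$. Given $h$, the
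copies are independent, and Hoeffding's inequality yields
\begin{equation}\label{eq:bimodal}
\begin{gathered}
\Pr[M\le p(0)+\delta]=e^{-o(N)},\qquad
\Pr[M\ge p(0)+3\delta]=e^{-o(N)},\\
\Pr[p(0)+\delta<M<p(0)+3\delta]\le e^{-\Omega(N)}.
\end{gathered}
\end{equation}

Turn this network into a graph $G_N$ with interaction $w$ and polynomially
many vertices, using Lemma~\ref{lemma:soft}(i) and
Section~\ref{subsec:double}. We can do so while changing probabilities by at
most a constant factor and an additive error $e^{-N}$. Hence
\eqref{eq:bimodal} holds on $G_N$. By (b), $M$ is now the average of
$\chi(\sigma_u\sigma_v)$ over $N$ distinct edges of $G_N$, for one fixed
$\chi\in\cS$.

It remains to show that SW rarely changes $M$ by much. We count bonds, in the
spirit of \cite{BCT}. Let $\sigma$ be stationary and let $\sigma'$ be the
result of one step. Let $T$ be the number of bonds of type $\chi$ that this
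step places on the $N$ edges above. Given $\sigma$, the variable $T$ is
binomial with at most $N$ trials and mean
\[
\frac N2\,\bigl(1-e^{-2J_\chi}\bigr)\bigl(1+M(\sigma)\bigr).
\]
The pairs $(\sigma,T)$ and $(\sigma',T)$ have the same law. Applying
Hoeffding's inequality to both, we find that
$\abs{M(\sigma)-M(\sigma')}\ge2\delta$ has probability at most
$e^{-\Omega(N)}$.

Let $A=\{M\le p(0)+\delta\}$. Together with \eqref{eq:bimodal}, this gives
\[
\lambda(P_{G_N})\ \le\
\frac{\Pr[\sigma\in A,\ \sigma'\notin A]}{\Pr[\sigma\in A]\,\Pr[\sigma\notin A]}
\ \le\ e^{-\Omega(N)}.
\]
Since $G_N$ has between $N$ and $N^{O(1)}$ vertices, Theorem~\ref{th:SW}
follows.\qed

\section{Conclusion}

Among the ferromagnets considered here, products of Ising models are the only
ones for which the Swendsen-Wang dynamics is rapidly mixing on all graphs.
Unless \#BIS has an FPRAS, they are also the only ones whose partition
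function has one. The strength of the couplings plays no role in this
classification. A first-order transition need not be present in the mean-field
model, because iterated Curie-Weiss couplings create one from any attraction
between the Ising components.

Our graphs have unbounded degree, and the argument by contradiction gives no
explicit bound on the size of the basic gadget. It would be interesting to
obtain both theorems for graphs of bounded degree. We have also said nothing
about the Ashkin-Teller model with $U<0$, or about cyclic spin groups such as
those of the clock models. The sign conditions of Lemma~\ref{lemma:gadget} are
not available there.

\end{document}
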